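# A short construction of non-split sharply 2-transitive groups of large characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amelio, André and Tent showed that, for all large primes $p$, every group without involutions embeds into a non-split sharply 2-transitive group of characteristic $p$. We give a short proof. Besides standard facts on trees and hyperbolic spaces, it quotes only the theorem describing a single small cancellation quotient. It applies more generally to every group in which each product of two distinct involutions has a centralizer of order $p$.

## 1. Introduction

An action of a group on a set with at least two elements is *sharply 2-transitive* if it is free and transitive on ordered pairs of distinct points. The model is the affine group $\mathrm{AGL}(1,K)$ of a field $K$. A sharply 2-transitive group *splits* if, like the affine group, it has a non-trivial abelian normal subgroup. All finite ones split, and Zassenhaus [Zas] classified them.

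We call a product of two distinct involutions a *translation*. If the involutions of a sharply 2-transitive group have fixed points, then the action is isomorphic to the conjugation action on the involutions, and all translations have the same order. This order is the *characteristic*, with the value $0$ standing for infinite order. If involutions have no fixed points, the characteristic is $2$.

Non-split examples were found by Rips, Segev and Tent [RST] in characteristic $2$ and by Rips and Tent [RT] in characteristic $0$. There are none in characteristic $3$, by a theorem of Kerby [Ker, Theorem 9.5]. See [Ten] for a survey. Large characteristic was settled by Amelio, André and Tent.

**Theorem 1.1** ([AAT]). *There is a prime $p'$ such that, for every prime $p\ge p'$, every group without 2-torsion embeds into a non-split sharply 2-transitive group of characteristic $p$.*

We give a simpler proof of this theorem, including the refinements on orders of elements and on cardinality obtained in [AAT] (see Theorem 2.7 and Corollary 2.8).

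From [AAT], which builds on [RT], we keep the plan of alternating two operations. A free construction makes pairs of involutions conjugate. A Burnside-type quotient then kills the $p$-th powers of translations. The difficulty lies in the second operation, because of the involutions. In [AAT] it is met by adapting Coulon's theory of partial periodic quotients [Cou16]. One keeps a normal subgroup without involutions, and follows its numerical invariants through the construction, together with acylindricity, the structure of elementary subgroups and a stability property of the set of translations. Amelio [Ame], who obtains examples of bounded exponent, removes the normal subgroup when $p\equiv3\pmod4$ by excluding subgroups of order $4$.

Our observation is that only translations need to be controlled. If two isometries act as shifts along a long segment, their commutator $c$ almost fixes it. If an involution $k$ reflects the segment, then $k\cdot c^{-1}kc$ almost fixes it as well, and this element is a product of two involutions. Hence a Margulis-type condition on translations alone can be carried from one small cancellation quotient to the next. The induction becomes short enough to give in full, and no theorem on periodic quotients is needed. Since the other elements need no control, we may also amalgamate along full normalizers of translations, all at once. This removes the distinction between minimal and affine pairs in [AAT], as well as the transfinite induction.

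The scheme of rescaling and coning off, the use of commutators to bound overlaps, and the lifting of subgroups that stay away from the cone points are due to Delzant and Gromov [DG] and Coulon [Cou14, Cou16]. As in [AAT], the resulting $p'$ is very large.

**Structure of the paper.** Section 2 introduces two classes and deduces the main results from two propositions. Section 3 contains the commutator argument, and Section 4 recalls the small cancellation theorem. The two propositions are proved in Sections 5 and 6.

## 2. Preliminaries and outline of the proof

**Notation.** Throughout, $p$ is an odd prime and $A=\mathrm{AGL}(1,\mathbb F_p)$. The group $A$ acts 2-transitively by conjugation on its $p$ involutions. We write $g^h=h^{-1}gh$, and $\mathrm{Cen}(g)$ for the centralizer of $g$. The set of finite orders of elements of $G$ is $\mathrm{Ord}(G)$. The dihedral group of order $2p$ is $D_p$, and the infinite dihedral group is $D_\infty$.

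**Definition 2.1.** A group is *sharp* if no non-trivial element commutes with two distinct involutions.

Sharpness passes to subgroups. In a sharp group distinct involutions do not commute, so $t^2\neq1$ for every translation $t$.

**Lemma 2.2.** *Let $t=ij$ be a translation and let $N$ be the normalizer of $\mathrm{Cen}(t)$. If $\mathrm{Cen}(t)$ is infinite cyclic, then $N=\mathrm{Cen}(t)\rtimes\langle i\rangle\cong D_\infty$. If $\mathrm{Cen}(t)$ has order $p$, then $N$ contains $i$ and $j$ and embeds into $A$.*

*Proof.* The involutions $i$ and $j$ invert $t$, so they lie in $N$. The kernel of the action of $N$ on $\mathrm{Cen}(t)$ is $\mathrm{Cen}(t)$. In the first case it therefore has index $2$. In the second case the quotient embeds into $\mathbb F_p^*$, and the extension splits because the orders are coprime. ∎

**Definition 2.3** (Class $\mathcal C(p)$). A group belongs to $\mathcal C(p)$ if the centralizer of each of its translations has order $p$.

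This class contains $A$, $D_p$ and all groups with at most one involution, and it is closed under increasing unions. Its members are sharp: an element commuting with involutions $i\ne j$ lies in $\langle ij\rangle$, which has odd order and is inverted by $i$.

The second class consists of actions. For an isometry $g$ of a metric space, put
$$[g]=\inf_x d(x,gx),\qquad [g]^\infty=\lim_{n\to\infty}\tfrac1n\,d(x,g^nx).$$
In Section 4 we fix a prime $p'$ and positive constants $\delta,L,R,\varepsilon$. They do not depend on $p$, and they satisfy $\varepsilon\le L$ and $R>6L$. An isometry $g$ is *short* if $[g]<L$.

**Definition 2.4** (Class $\mathcal C'(p)$). Let $G$ act by isometries on a $\delta$-hyperbolic length space $X$. The pair $(G,X)$ belongs to $\mathcal C'(p)$ if the following hold.

- **(C1)** $G$ is sharp.
- **(C2)** The centralizer of every short translation is of order $p$ or infinite cyclic.
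- **(C3)** Every translation $t$ of infinite order satisfies $[t]^\infty\ge\varepsilon$.
- **(C4)** If $d(x,y)\ge R$, then any two translations that move both $x$ and $y$ by at most $2L$ commute.

The next two propositions pass from each class to the other.

**Proposition 2.5.** *Let $H_1,\dots,H_n\in\mathcal C(p)$. There is a pair $(G^*,X)\in\mathcal C'(p)$ with the following properties.*

1. *$G^*$ contains $A,H_1,\dots,H_n$, and each of these subgroups fixes a point of $X$.*
2. *Every ordered pair of distinct involutions of any $H_\alpha$ is conjugate in $G^*$ to a pair in $A$.*
3. *$\mathrm{Ord}(G^*)=\mathrm{Ord}(A)\cup\bigcup_\alpha\mathrm{Ord}(H_\alpha)$ and $|G^*|\le\max(\aleph_0,|H_1|,\dots,|H_n|)$.*

**Proposition 2.6.** *Let $p\ge p'$ and $(G,X)\in\mathcal C'(p)$. Then $G$ has a quotient $\bar G\in\mathcal C(p)$ such that the projection is injective on the stabilizer of every point of $X$, and $\mathrm{Ord}(\bar G)\subseteq\mathrm{Ord}(G)\cup\mathrm{Ord}(D_p)$.*

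**Theorem 2.7** (Embedding Theorem). *Let $p\ge p'$ be a prime and let $G,H\in\mathcal C(p)$. Then $G$ and $H$ embed into a non-split sharply 2-transitive group $\mathbf G$ of characteristic $p$ with*
$$\mathrm{Ord}(\mathbf G)=\mathrm{Ord}(G)\cup\mathrm{Ord}(H)\cup\mathrm{Ord}(A),\qquad|\mathbf G|=\max(\aleph_0,|G|,|H|).$$

*Proof.* Apply Proposition 2.5 to the groups $G,H,\mathbb Z$, and then apply Proposition 2.6. This gives a group $G_0\in\mathcal C(p)$ containing $G$, $H$, $\mathbb Z$ and $A$. Applying the two propositions to the single group $G_n$ gives a group $G_{n+1}\in\mathcal C(p)$ containing $G_n$. Since $A$ is 2-transitive on its involutions, all ordered pairs of distinct involutions of $G_n$ are conjugate in $G_{n+1}$.

The union $\mathbf G=\bigcup_nG_n$ lies in $\mathcal C(p)$ and has the stated orders of elements and cardinality. It is sharp and acts 2-transitively on its involutions, so it is sharply 2-transitive of characteristic $p$.

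Suppose that $B$ is an abelian normal subgroup and $1\ne b\in B$. Some involution $i$ does not commute with $b$, and $t=i\cdot i^b$ is then a translation lying in $B$. Hence $B=\mathrm{Cen}(t)$. By Lemma 2.2 the normalizer of $B$ is finite, whereas $\mathbf G$ is infinite. So $\mathbf G$ does not split. ∎

Theorem 1.1 follows. So does the Embedding Theorem of [AAT, Section 2], since the groups $G$ allowed there belong to $\mathcal C(p)$ and contain $A$. The next corollary is deduced as in [AAT].

**Corollary 2.8.** *For each prime $p\ge p'$, the countable non-split sharply 2-transitive groups of characteristic $p$ fall into $2^{\aleph_0}$ isomorphism classes.*

*Proof.* Given a set $S$ of primes larger than $p$, take $G=A$ and $H=\bigoplus_{q\in S}\mathbb Z/q\mathbb Z$. Then $\mathrm{Ord}(\mathbf G)$ determines $S$. ∎

## 3. Hyperbolic spaces and group actions

### 3.1. Standard facts

Let $X$ be a $\delta$-hyperbolic length space. A *segment* is a path, parametrized by arc length, whose length exceeds the distance between its ends by at most $\delta$. An isometry $g$ is *loxodromic* if $[g]^\infty>0$.

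We write $O(\delta)$ for a quantity bounded in absolute value by a universal multiple of $\delta$, and $x\approx y$ for $d(x,y)=O(\delta)$. Only finitely many such estimates occur. The constant $L$ is a multiple of $\delta$ so large that the facts below hold and that each of these errors is less than $L/2$.

Given a map $\gamma$ from an interval to $X$, we say that $g$ *shifts $\gamma$ on $I$* if there is $\tau_g\in\{[g],-[g]\}$ such that $g\gamma(s)\approx\gamma(s+\tau_g)$ for all $s\in I$. We use four standard facts; see [CDP, Chapters 3, 9 and 10] and [Cou14, Section 2] for background.

- **(H1)** We have $[g]^\infty\le[g]\le[g]^\infty+O(\delta)$. In particular $g$ is short if $[g]^\infty\le L/2$. For every finite group of isometries, some point is moved by $O(\delta)$ by all its elements.
- **(H2)** Every abelian group of isometries has a homomorphism $\beta$ to $\mathbb R$ with $|\beta(g)|=[g]^\infty$.
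- **(H3)** An isometry $t$ that is not short has an *axis*. This is a map $\gamma\colon\mathbb R\to X$ that preserves distances up to $O(\delta)$, is shifted by $t$ on $\mathbb R$, and satisfies $d(x,tx)=[t]+2d(x,\gamma)+O(\delta)$ for all $x$. For every isometry $k$ with $t^k=t^{-1}$ there is $a_k\in\mathbb R$ such that $k\gamma(s)\approx\gamma(a_k-s)$ for all $s$.
- **(H4)** Let $\gamma\colon[-r,r]\to X$ be a segment or a piece of an axis, and let $g$ move both ends by at most $\ell$. Then $g$ moves every point of $\gamma$ by at most $\ell+O(\delta)$. If $\ell\ge L$ and $r\ge10\ell$, then $g$ shifts $\gamma$ on $[-r+3\ell,r-3\ell]$.

In (H2), $\beta$ is zero if there is no loxodromic element, and otherwise it is the Busemann character at a fixed point of such an element [CCMT, Section 3]. Fact (H3) follows from the stability of local quasi-geodesics. One concatenates the $\langle t\rangle$-translates of a segment from $x$ to $tx$, where $x$ almost realizes $[t]$, and reparametrizes by the signed distance from $x$. In (H4), thinness of quadrangles shows that $g$ almost maps the middle of $\gamma$ into $\gamma$, preserving the direction. The points $g^{-1}\gamma(0),\gamma(0),g\gamma(0)$ are then almost aligned, which identifies the length of the shift with $[g]$ up to $O(\delta)$.

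### 3.2. From short translations to all translations

Fix $(G,X)\in\mathcal C'(p)$. Conditions (C2) and (C4) concern small displacements only. The following lemma extends them to all scales.

**Lemma 3.1.** *Let $t$ be a translation and let $g,h\in G$ be non-commuting elements. Suppose that $t,g,h$ move two points $x,y$ by at most $\ell$, where $\ell\ge L$ and $d(x,y)\ge R+100\ell$. Then there is a short translation $u$ such that $t,g,h$ normalize $\mathrm{Cen}(u)$.*

*Proof.* Put $I_n=[-R/2-n\ell,\ R/2+n\ell]$. If $t$ is short, let $\gamma$ be a segment from $x$ to $y$. Otherwise let $\gamma$ be the axis of $t$. In the latter case $x$ and $y$ lie within $\ell/2$ of $\gamma$ by (H3), so $\gamma$ contains two points at distance at least $R+99\ell$ that $t,g,h$ move by at most $2\ell$.

In both cases, after centring the parameter, (H4) shows that $t,g,h$ shift $\gamma$ on $I_{40}$, by amounts at most $\ell$. Therefore the commutator $c=g^{-1}h^{-1}gh\ne1$ satisfies
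$$c\gamma(s)\approx\gamma(s)\qquad(s\in I_{30}).$$

We claim that some short translation $u$ moves every point of $\gamma(I_{20})$ by at most $L+O(\delta)$. If $t$ is short, take $u=t$. Otherwise write $t=ij$. The involutions $it^n$ invert $t$, and in the notation of (H3),
$$a_{it^{n+1}}=a_{it^n}-\tau_t+O(\delta),\qquad L\le|\tau_t|\le\ell .$$
So two of these involutions $k$ satisfy $|a_k|\le2\ell$. By (C1), one of the two does not commute with $c$. For this $k$, the element $u=k\cdot c^{-1}kc$ is a translation, and for $s\in I_{20}$ we have
$$u\gamma(s)\approx kc^{-1}\gamma(a_k-s)\approx k\gamma(a_k-s)\approx\gamma(s).$$
This proves the claim.

Let $f\in\{t,g,h\}$. Since $f$ shifts $\gamma$ by at most $\ell$, both $u$ and $u^f$ move the ends of $\gamma(I_{10})$ by at most $2L$. They commute by (C4). Their centralizers are abelian by (C2), so $\mathrm{Cen}(u)=\mathrm{Cen}(u^f)=\mathrm{Cen}(u)^f$. ∎

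**Proposition 3.2.** *Let $(G,X)\in\mathcal C'(p)$.*

1. *If $\ell\ge L$ and $d(x,y)\ge R+100\ell$, then any two translations that move both $x$ and $y$ by at most $\ell$ commute.*
2. *The centralizer of every translation is of order $p$ or infinite cyclic.*

*Proof.* (1) Suppose that they do not commute. By Lemma 3.1, both lie in the normalizer $N$ of $\mathrm{Cen}(u)$ for a short translation $u$. A translation of finite order is short, so it has order $p$ by (C2). By Lemma 2.2, all elements of $N$ of order $p$ or of infinite order lie in the cyclic group $\mathrm{Cen}(u)$. This is a contradiction.

(2) We may assume that the translation $t=ij$ is not short, so it is loxodromic. Let $g,h\in\mathrm{Cen}(t)$ and $x\in X$. The displacements of $t^nx$ under $t,g,h$ do not depend on $n$, while $d(x,t^nx)\to\infty$. If $g$ and $h$ did not commute, Lemmas 3.1 and 2.2 would place $t,g,h$ in a copy of $D_\infty$, where the centralizer of $t$ is abelian. Hence $\mathrm{Cen}(t)$ is abelian.

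If $\mathrm{Cen}(t)$ contains a short translation $u$, then it is contained in $\mathrm{Cen}(u)$ and we are done. Otherwise consider the endomorphism
$$\varphi(g)=i\cdot i^g=(g^{-1})^i\,g$$
of $\mathrm{Cen}(t)$. Its kernel commutes with $i$ and $j$, so it is trivial. The non-trivial elements of its image are translations. They are not short, so the homomorphism $\beta$ of (H2) exceeds $L/2$ in absolute value on each of them. Thus $\beta\circ\varphi$ embeds $\mathrm{Cen}(t)$ as a discrete subgroup of $\mathbb R$. ∎

## 4. Geometric small cancellation

### 4.1. The cone-off construction

Let a group $G$ act by isometries on an $\eta$-hyperbolic length space $Z$, where $\eta>0$. A loxodromic element $h$ has a *cylinder* $Y_h\subseteq Z$, a neighbourhood of the quasi-geodesics joining its two fixed points at infinity. The cylinder is unbounded and depends only on this pair of points, equivariantly. The element $h$ moves each point of $Y_h$ by at most $[h]+O(\eta)$; see [Cou14, Lemmas 2.32 and 2.33] and [Cou16, Section 3].

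Let $P$ be a conjugation invariant set of loxodromic elements, and put $\mathcal Q=\{(\langle h\rangle,Y_h):h\in P\}$. The *cone-off* $\dot Z$ of radius $\rho$ is obtained from $Z$ by attaching, for each $(H,Y)\in\mathcal Q$, a hyperbolic cone of radius $\rho$ with base $Y$. It is a length space on which $G$ acts by isometries. Let $V$ be the set of apices. We need two elementary properties ([Cou14, Lemmas 5.7 and 5.8], [Cou16, Proposition 4.2]).

- Distinct apices are at least $2\rho$ apart. A point at distance at least $\rho-s$ from $V$ lies within $s$ of a point of $Z$.
- For $x,y\in Z$ we have $d_{\dot Z}(x,y)\le d_Z(x,y)$. If $d_{\dot Z}(x,y)<2\rho$, then $d_Z(x,y)\le\pi\sinh\big(d_{\dot Z}(x,y)/2\big)$.

### 4.2. The small cancellation theorem

Put $K=\langle P\rangle$, $\hat G=G/K$ and $\hat Z=\dot Z/K$. Images in these quotients carry a hat, and images of apices are again called apices.

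The following theorem goes back to [DG]. It is contained in [Cou16, Theorem 5.2 and Proposition 5.4], and we use the formulation of [CS, Theorem A.3], restricted to cylinders. It assumes nothing about properness of the action or about torsion in $G$.

**Theorem 4.1.** *There are universal constants $\delta_0,\delta,\Delta_0,\rho_0>0$ with the following property. Suppose that $\eta\le\delta_0$, that $\rho\ge\rho_0$, and that*

- *(a) for distinct pairs $(H,Y),(H',Y')\in\mathcal Q$, the intersection of the closed $5\eta$-neighbourhoods of $Y$ and $Y'$ has diameter at most $\Delta_0$;*
- *(b) $[h]^\infty\ge10\pi\sinh\rho$ for all $h\in P$.*

*Then the following hold.*

1. *$\hat Z$ is a $\delta$-hyperbolic length space on which $\hat G$ acts by isometries.*
2. *If $v$ is the apex associated with $(H,Y)$, then $\mathrm{Stab}(\hat v)\cong\mathrm{Stab}(Y)/H$.*
3. *$K$ acts freely on $\dot Z\setminus V$, and $\dot Z\setminus V\to\hat Z\setminus\hat V$ is a covering map.*
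4. *If $d(x,V)\ge\rho/10$, the projection maps $B(x,\rho/20)$ isometrically onto $B(\hat x,\rho/20)$.*

### 4.3. Choice of the constants

Take $\delta$ from Theorem 4.1, where we may assume $\delta\ge\delta_0$, and take $L$ as in Section 3.1. Put
$$M=\pi\sinh(4L),\qquad R=300M,\qquad\rho=\max(\rho_0,100R).$$
Note that $M\ge4L$. Choose $\lambda\in(0,1/2]$ with
$$\lambda\delta\le\delta_0,\qquad\lambda(R+200L)\le\Delta_0 .$$
Choose an integer $m>2M/(\lambda L)$ and put $\varepsilon=L/(2m)$. Finally, let $p'$ be an odd prime with $p'\lambda\varepsilon\ge10\pi\sinh\rho$.

## 5. Proof of Proposition 2.6

Fix $p\ge p'$ and $(G,X)\in\mathcal C'(p)$. We construct one small cancellation quotient, show that it belongs to $\mathcal C'(p)$, and iterate.

### 5.1. One quotient

Let $U$ be the set of short translations of infinite order that generate their own centralizer. Put $P=\{u^p:u\in U\}$, and let $Z$ be the space $X$ with distances multiplied by $\lambda$, so that $\eta=\lambda\delta$.

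In $X$, an element $u\in U$ moves each point of the $5\delta$-neighbourhood of $Y_u$ by at most $2L$. Suppose that these neighbourhoods for $u,u'\in U$ intersect in a set of diameter more than $R+200L$. Then $u$ and $u'$ commute by Proposition 3.2(1), so $u'=u^{\pm1}$ and they define the same pair in $\mathcal Q$. This gives hypothesis (a) of Theorem 4.1. Hypothesis (b) follows from (C3) and the choice of $p'$.

So the theorem applies. We write $\dot X$ and $\hat X$ for the resulting spaces, and $d_X$ for the metric of $X$ before rescaling.

The same argument, applied to $u$ and its conjugates, shows that $\mathrm{Stab}(Y_u)$ is the normalizer of $\langle u\rangle$. By Lemma 2.2 it is infinite dihedral, with $\langle u\rangle$ of index $2$. An element $g$ of this group with $g^2\ne1$ is a power of $u$, so it determines $Y_u$. Hence:

**(5.1)** The stabilizer of an apex is isomorphic to $D_\infty$ in $G$ and to $D_p$ in $\hat G$. An element $g\in G$ with $g^2\ne1$ fixes at most one apex of $\dot X$.

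The *core* of $\dot X$, or of $\hat X$, is the set of points at distance at least $\rho-2L$ from every apex. The projection preserves the distance to the set of apices, so the first core is the preimage of the second. In both spaces distinct apices are at least $2\rho$ apart. The triangle inequality and Section 4.1 give:

**(5.2)** In $\dot X$ and in $\hat X$, if $x$ is at distance at most $\rho-2L$ from an apex, then every group element moving $x$ by less than $4L$ fixes that apex.

**(5.3)** Every point $x$ of the core of $\dot X$ lies within $2L$ of a point $x'\in X$. If $g\in G$ moves $x$ by less than $4L$, then $d_X(x',gx')\le M/\lambda$.

### 5.2. Lifting

Let $x$ be in the core of $\dot X$, and let $\hat g$ move $\hat x$ by less than $4L$. By parts (3) and (4) of Theorem 4.1, exactly one preimage $g$ of $\hat g$ moves $x$ by less than $\rho/20$, and it satisfies $d(x,gx)=d(\hat x,\hat g\hat x)$. We call $g$ the *lift of $\hat g$ at $x$*.

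If $d(x,y)\le\rho/50$, then $g$ also moves $y$ by less than $\rho/20$. So the lifts at $x$ and at $y$ agree when both are defined. In particular, the lift is constant along any path on which it is defined.

**Lemma 5.1.** *An element $\hat g\in\hat G$ with $\hat g^2\ne1$ fixes at most one apex.*

*Proof.* Otherwise, by (H4), it moves every point of a segment joining two distinct apices by less than $L$. This segment has a subpath in the core that joins the closed balls of radius $\rho-2L$ around two distinct apices. Lift this subpath to $\dot X$. By (5.2), the lift of $\hat g$ along it fixes two distinct apices, which contradicts (5.1). ∎

For $S\subseteq\hat G$, let $E(S)$ be the normalizer of the set $S\cup S^{-1}$. In particular, $E(\hat g)$ consists of the elements that centralize or invert $\hat g$.

**Lemma 5.2.** *Let $x\in\dot X$. Suppose that the elements of $S$ move $\hat x$ by less than $3L$ and have no common fixed apex. Then $x$ is in the core, and the projection $G\to\hat G$ has a homomorphic section $\sigma\colon E(S)\to G$. If $\hat g\in E(S)$ moves $\hat x$ by less than $4L$, then $\sigma(\hat g)$ is its lift at $x$.*

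*Proof.* The elements of $S$ move each point of the orbit $E(S)\hat x$ by less than $3L$. By (H4) they move each point of a segment between two points of this orbit by less than $4L$. By (5.2) all such segments lie in the core.

A triangle formed by such segments is $O(\delta)$-thin, so it can be cut into loops of length $O(\delta)$, each of which meets the core. These loops lift to closed loops by Theorem 4.1(4). Hence so does the triangle.

For $\hat g\in E(S)$, lift a segment from $\hat x$ to $\hat g\hat x$ to a path starting at $x$. By the previous paragraph, its endpoint does not depend on the segment. Let $\sigma(\hat g)$ be the unique preimage of $\hat g$ that sends $x$ to this endpoint. Lifting a triangle with vertices $\hat x,\hat g\hat x,\hat g\hat h\hat x$ gives $\sigma(\hat g\hat h)x=\sigma(\hat g)\sigma(\hat h)x$. As $K$ acts freely on the core, $\sigma$ is a homomorphism. The last assertion holds because $d(x,\sigma(\hat g)x)\le d(\hat x,\hat g\hat x)+\delta$. ∎

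**Corollary 5.3.** *Every finite subgroup of $\hat G$ embeds into $D_p$ or into $G$. The same holds for $E(\hat g)$ whenever $\hat g$ is short and $\hat g^2\ne1$.*

*Proof.* A finite subgroup either fixes an apex, or embeds into $G$ by (H1) and Lemma 5.2. If $\hat g$ fixes an apex, then $E(\hat g)$ fixes it too, by Lemma 5.1. Otherwise Lemma 5.2 applies. ∎

### 5.3. Stability of the class $\mathcal C'(p)$

**Proposition 5.4.** *The pair $(\hat G,\hat X)$ belongs to $\mathcal C'(p)$.*

*Proof.* **(C1).** The groups $G$ and $D_p$ are sharp, hence so are the subgroups in Corollary 5.3. In particular $\hat G$ contains no Klein four-group, so distinct involutions of $\hat G$ do not commute.

Suppose that $\hat g\ne1$ commutes with involutions $\hat\imath\ne\hat\jmath$, and put $\hat t=\hat\imath\hat\jmath$. Then $\hat g^2\ne1$ and $\hat t^2\neq1$. The involution $\hat\imath$ conjugates $\hat g\hat t$ to $\hat g\hat t^{-1}$. Applying (H2) to $\langle\hat g,\hat t\rangle$, we get
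$$|\beta(\hat g)+\beta(\hat t)|=|\beta(\hat g)-\beta(\hat t)|.$$
So $\beta$ vanishes on $\hat g$ or on $\hat t$, and that element is short. Hence $E(\hat g)$ or $E(\hat t)$ is sharp. But both groups contain $\hat g,\hat\imath,\hat\jmath$, a contradiction.

**(C2).** Let $\hat t$ be a short translation. It is also a translation of the group $E(\hat t)$, which contains $\mathrm{Cen}(\hat t)$ and embeds into $D_p$ or into $G$. By Proposition 3.2(2), $\mathrm{Cen}(\hat t)$ is of order $p$ or infinite cyclic.

**(C3).** Suppose that $\hat t$ is a translation of infinite order with $[\hat t]^\infty<\varepsilon$. Then $\hat t^m$ is short, and it fixes no apex. Apply Lemma 5.2 to $S=\{\hat t^m\}$. The group $E(S)$ contains the two involutions whose product is $\hat t$, so $t=\sigma(\hat t)$ is a translation of infinite order. By (5.3), in $X$ we have
$$[t]^\infty\le\frac{[t^m]}m\le\frac M{\lambda m}<\frac L2 .$$
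By Proposition 3.2(2), $\mathrm{Cen}(t)=\langle u\rangle$ for some $u$. This element generates its own centralizer, it is a translation by Lemma 2.2, and it is short because $[u]^\infty\le[t]^\infty$. Thus $u\in U$ and $\hat t^p=1$, a contradiction.

**(C4).** We first claim that if $x$ is in the core and a translation $\hat t$ moves $\hat x$ by less than $3L$, then its lift $t$ at $x$ is a translation. If $\hat t$ fixes no apex, this follows from Lemma 5.2. Otherwise take a segment from $\hat x$ to a fixed apex. Its points are moved by less than $4L$. Stop it when it is first at distance $\rho-2L$ from some apex, and lift the resulting path starting at $x$. By (5.2), $t$ fixes an apex. So $t$ is an element of a copy of $D_\infty$ with $t^2\ne1$, and hence a translation.

Now let the translations $\hat t_1,\hat t_2$ move $\hat x$ and $\hat y$ by at most $2L$, where $d(\hat x,\hat y)\ge R$. Sliding $\hat y$ along a segment towards $\hat x$, we arrange that $d(\hat x,\hat y)=R$ and that both points are moved by less than $3L$. If one of the points is outside the core, then $\hat t_1$ and $\hat t_2$ fix a common apex by (5.2). They lie in a copy of $D_p$ and are not involutions, so they commute.

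Otherwise, by Theorem 4.1(4), there are preimages $x,y$ in the core with $d(x,y)=R\le\rho/50$. The lifts $t_1,t_2$ at $x$ are also the lifts at $y$, and they are translations by the claim. By (5.3) they move $x',y'\in X$ by at most $\ell=M/\lambda$ in the metric $d_X$. Moreover
$$d_X(x',y')\ge\frac{R-4L}\lambda\ge\frac{R/2+100M}\lambda\ge R+100\ell .$$
By Proposition 3.2(1), $t_1$ and $t_2$ commute. Hence so do $\hat t_1$ and $\hat t_2$. ∎

### 5.4. Passing to the limit

*Proof of Proposition 2.6.* Put $(G_0,X_0)=(G,X)$ and $(G_{n+1},X_{n+1})=(\hat G_n,\hat X_n)$. All these pairs lie in $\mathcal C'(p)$ by Proposition 5.4. The natural maps $X_n\to X_{n+1}$ are equivariant and $\lambda$-Lipschitz. Let $\bar G$ be the direct limit of the groups $G_n$.

By Theorem 4.1(3), the stabilizer of a point of $X_n$ maps injectively into the stabilizer of its image in $X_{n+1}$. So point stabilizers of $G$ embed into $\bar G$. An element of finite order of $\bar G$ comes from an element of the same order in some $G_n$. Corollary 5.3 therefore gives $\mathrm{Ord}(\bar G)\subseteq\mathrm{Ord}(G)\cup\mathrm{Ord}(D_p)$.

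Let $\bar t$ be a translation of $\bar G$ and let $\bar g\in\mathrm{Cen}(\bar t)$. For some $n$ they are the images of a translation $t_n\in G_n$ and of an element of $\mathrm{Cen}(t_n)$. For $k\ge n$ the image $t_k$ of $t_n$ in $G_k$ is a translation, and $[t_k]^\infty\le\lambda^{k-n}[t_n]^\infty$. For large $k$ this is less than $\varepsilon$. Then $t_k$ has finite order by (C3), so $\mathrm{Cen}(t_k)$ has order $p$ by (C2). Hence $\bar t^p=1$ and $\bar g\in\langle\bar t\rangle$. This shows that $\bar G\in\mathcal C(p)$. ∎

## 6. Proof of Proposition 2.5

Consider the following graph of groups [Ser]. Its vertex groups are $A,H_1,\dots,H_n$. Join $H_\alpha$ to $A$ by one edge with trivial group. In addition, choose a representative $C$ of each conjugacy class of subgroups of $H_\alpha$ generated by a translation. For each such $C$, join $H_\alpha$ to $A$ by an edge with group $N_{H_\alpha}(C)$, embedded into $A$ by Lemma 2.2. Let $G^*$ be the fundamental group, and let $X$ be the Bass–Serre tree with edges of length $2L$.

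Assertions (1) and (3) are immediate from Bass–Serre theory. Two distinct involutions $i,j\in H_\alpha$ lie in $N_{H_\alpha}(\langle ij\rangle)$, which is conjugate into $A$. This gives (2). It remains to show that $(G^*,X)\in\mathcal C'(p)$.

Let $w$ be a vertex of $X$ of type $H_\alpha$. The edges at $w$ with non-trivial stabilizer correspond bijectively to the subgroups $C$ generated by a translation of $\mathrm{Stab}(w)$. The stabilizer of such an edge is the normalizer of $C$ in $\mathrm{Stab}(w)$, and $C$ is its only subgroup of order $p$. So an element of order $p$ fixes at most one edge at $w$.

Let $a$ be the vertex of type $A$ with stabilizer $A$, and let $t$ be a translation of $A$. By the previous paragraph, the fixed tree of $t$ lies in the ball of radius $2L$ around $a$. Since $a$ is the only vertex of type $A$ in this ball, $\mathrm{Cen}(t)$ fixes $a$. Hence $\mathrm{Cen}(t)=\langle t\rangle$.

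A translation $t=ij$ of $G^*$ is therefore of one of two kinds.

- If $i$ and $j$ fix a common vertex, the pair $(i,j)$ is conjugate into $A$. Then $\mathrm{Cen}(t)$ has order $p$, and the fixed tree of $t$ has diameter at most $4L$.
- Otherwise $t$ is loxodromic, and $[t]=[t]^\infty$ is twice the distance between the fixed trees of $i$ and $j$. So it is at least $4L$.

**(C2)** and **(C3)** follow at once.

**(C4).** If a translation moves a point by at most $2L$, then it is of the first kind and the point lies within $L$ of its fixed tree. Two such points are at distance at most $6L<R$, so the condition holds vacuously.

**(C1).** Suppose that $g\ne1$ commutes with involutions $i\ne j$. If $i$ and $j$ fix a common vertex, then $g$ lies in the group $\langle ij\rangle$ of order $p$, which $i$ inverts. This is impossible.

Otherwise $g$ preserves the disjoint fixed trees of $i$ and $j$, so it fixes the shortest path from the first to the second. Let $e$ be the first edge of this path. Then $i$ fixes an endpoint of $e$ but not $e$ itself. The stabilizer of $e$ contains $g$, so it is a non-trivial edge group. It is thus isomorphic to a subgroup of $A$ containing all $p$ involutions of $A$.

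The element $g$ is not a translation of this subgroup, since its centralizer contains $i$. As an affine map of $\mathbb F_p$ it therefore has a fixed point, and it commutes with the involution $k\in\mathrm{Stab}(e)$ that fixes this point. Now $g$ commutes with the distinct involutions $i$ and $k$, which fix a common vertex. We have already excluded this.

This proves Proposition 2.5, and with it Theorems 2.7 and 1.1. ∎
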